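\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the equality cases in the square energy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s^+(G)$ and $s^-(G)$ be the positive and negative square energies of a
connected graph $G$ of order $n$. Liu, Tang, and Zhang proved that both are
at least $n-1$. Hu, Liu, and Wang then showed that $s^+(G)=n-1$ only for
trees, and that $s^-(G)=n-1$ only for trees and complete graphs. We give a
short, self-contained proof of this characterization, which yields the lower
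bound as well. One induction produces a correlation matrix adapted to $G$,
and this matrix expresses the excess over $n-1$ as a sum of nonnegative
terms. If they all vanish, a single entry of the identity $A_+A_-=0$ shows
that no cut vertex lies on a cycle.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. Let $G$ have $n$ vertices and $m$ edges,
and let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of its adjacency
matrix $A$. The \emph{positive} and \emph{negative square energies} of $G$
are
\[
  s^+(G)=\sum_{\lambda_i>0}\lambda_i^2,
  \qquad
  s^-(G)=\sum_{\lambda_i<0}\lambda_i^2,
\]
and their sum is $2m$. Wocjan and Elphick \cite{WE} used them in a
conjectured bound on the chromatic number, which was proved by Ando and Lin
\cite{AL} and extended to the vector chromatic number by Coutinho and Spier
\cite{CS}.

Elphick, Farber, Goldberg, and Wocjan \cite{EFGW} conjectured that
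\begin{equation}\label{eq:EFGW}
  \min\{s^+(G),s^-(G)\}\ge n-1
\end{equation}
whenever $G$ is connected. After partial results in
\cite{Abiad,AKMP,Zhang}, among others, Liu, Tang, and Zhang \cite{LTZ}
deduced \eqref{eq:EFGW} from an inequality for doubly nonnegative matrices.
Hu and Han \cite{HuHan} shortened the last step of that proof and extended
the bound to signed graphs. Akbari, Hu, and Liu \cite{AHL} raised the bound
on $s^+$ to $n$ for connected graphs of minimum degree at least two other
than cycles.

The extremal graphs for \eqref{eq:EFGW} were predicted by Akbari, Kumar,
Mohar, Pragada, and Zhang \cite[Conjecture~9.2]{AKMPZ} and determined by Hu,
Liu, and Wang \cite{HLW}. Our purpose is to give a simpler proof of their
theorem.

\begin{theorem}[Hu--Liu--Wang]\label{thm:main}
For a connected graph $G$ of order $n$, the following hold.
\begin{enumerate}
\item $s^+(G)=n-1$ if and only if $G$ is a tree.
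\item $s^-(G)=n-1$ if and only if $G$ is a tree or $G=K_n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:strict}
Apart from trees and complete graphs, every connected graph satisfies
\eqref{eq:EFGW} strictly.
\end{corollary}

The proof in \cite{HLW} quotes the matrix inequality of \cite{LTZ} and the
$P_3$-removal lemma of \cite{Zhang}. It follows equality through the
splitting at cut vertices, shows that all blocks are complete, and
decomposes a folded matrix into rank-one pieces. Leaf blocks are then treated
separately for each sign, and a last argument excludes a bridge next to a
larger block. We need none of these steps and do not assume
\eqref{eq:EFGW}. Our only tools are the spectral theorem, the Schur product
theorem, the Cauchy--Schwarz inequality, and basic facts about blocks.

Instead, we construct a correlation matrix $C$ of small cost $\Phi_G(C)$.
The cost $\Phi_G$, its use in bounding square energies, and the estimate
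$\min_C\Phi_G(C)\le 2m-n+1$ all appear in the informal overview of
\cite[Section~1.2]{LTZ}, where the estimate is derived from the matrix
inequality by semidefinite duality. We build $C$ directly. Our induction is a
dual form of the one in \cite{LTZ}, with the same cut-vertex and
vertex-deletion steps; as in \cite{HuHan}, its two Cauchy--Schwarz estimates
are combined without a case distinction. Explicit correlation matrices for
special families, glued in orthogonal subspaces, also occur in \cite{AHL}.

The new point is that the direct construction gives $|C_{ab}|<1$ unless $a$
and $b$ are joined by a path of bridges. In the equality case this makes both
spectral parts of $A$ vanish across a cut vertex on a cycle, whatever the
blocks look like. We then evaluate a matrix identity at two vertices at
distance two. That idea comes from \cite{HLW}, where a commutation relation
is used; here $A_+A_-=0$ takes its place.

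Section~\ref{sec:prelim} lists the properties required of $C$ and derives the
equality conditions. Section~\ref{sec:construction} constructs $C$, and
Section~\ref{sec:obstruction} deals with cut vertices.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Preliminaries and the equality conditions}\label{sec:prelim}

By the spectral theorem, $A=A_+-A_-$, where $A_+$ and $A_-$ are positive
semidefinite, $A_+A_-=A_-A_+=0$, and $s^\pm(G)=\sum_{a,b}(A_\pm)_{ab}^2$.
To handle both signs together, let
\[
  (s,X,Y,\eps)=(s^+(G),A_-,A_+,-1)
  \quad\text{or}\quad
  (s^-(G),A_+,A_-,1).
\]
In either case $X$ is positive semidefinite and
\begin{equation}\label{eq:XY}
  Y=X-\eps A,\qquad XY=0,\qquad s=\sum_{a,b}Y_{ab}^2 .
\end{equation}

A \emph{correlation matrix} is a real positive semidefinite matrix with unit
diagonal, that is, a Gram matrix of unit vectors. Its entries lie in
$[-1,1]$. Put $q(G)=2m-n+1$. We call a correlation matrix $C$ indexed by
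$V(G)$ a \emph{certificate} for the connected graph $G$ if
\begin{enumerate}
\item[(C1)] $C_{ab}<0$ for every edge $ab$;
\item[(C2)] $|C_{ab}|=1$ only if $a$ and $b$ are joined by a path, possibly
of length zero, all of whose edges are bridges;
\item[(C3)] $\displaystyle
\Phi_G(C):=\sum_{ab\in E(G)}\frac{2}{1-C_{ab}}\le q(G)$.
\end{enumerate}

\begin{lemma}\label{lem:equality}
If $G$ has a certificate $C$, then $s\ge n-1$. If moreover $s=n-1$, then
\begin{enumerate}
\item[\textup{(a)}] $\Phi_G(C)=q(G)$;
\item[\textup{(b)}] $X_{ab}\ne0$ and $Y_{ab}\ne0$ for every edge $ab$;
\item[\textup{(c)}] $X_{ab}=Y_{ab}=0$ for every non-edge $ab$ with
$C_{ab}<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $Y_{ab}^2-C_{ab}X_{ab}^2$. By \eqref{eq:XY}, it is zero when $a=b$,
and it is $(1-C_{ab})X_{ab}^2$ on a non-edge. On an edge, with $x=X_{ab}$ and
$c=C_{ab}$, it is
\[
  (x-\eps)^2-cx^2
  =1-\frac1{1-c}+(1-c)\Bigl(x-\frac{\eps}{1-c}\Bigr)^2 .
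\]
Summing over all ordered pairs $(a,b)$ and using $2m-q(G)=n-1$, we obtain
\begin{equation}\label{eq:sos}
\begin{aligned}
  s-(n-1)={}&\bigl(q(G)-\Phi_G(C)\bigr)+\sum_{a,b}C_{ab}X_{ab}^2
   +2\sum_{ab\in E(\overline G)}(1-C_{ab})X_{ab}^2\\
  &+2\sum_{ab\in E(G)}(1-C_{ab})
    \Bigl(X_{ab}-\frac{\eps}{1-C_{ab}}\Bigr)^2,
\end{aligned}
\end{equation}
where $\overline G$ is the complement of $G$. The second term on the right is
$\one^{\top}(C\circ X\circ X)\one$, with $\circ$ the entrywise product. It is
nonnegative because entrywise products of positive semidefinite matrices are
positive semidefinite (the Schur product theorem \cite[Section~7.5]{HJ}). The
other three terms are nonnegative by (C3) and $C_{ab}\le1$. Hence $s\ge n-1$.

If $s=n-1$, all four terms vanish. The first gives (a). The third gives (c),
since $X$ and $Y$ agree on non-edges. The fourth shows that on every edge
\[
  X_{ab}=\frac{\eps}{1-C_{ab}},
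  \qquad
  Y_{ab}=X_{ab}-\eps=\frac{\eps C_{ab}}{1-C_{ab}},
\]
and (b) follows from (C1).
\end{proof}

\section{Every connected graph has a certificate}\label{sec:construction}

As usual, a $2$-connected graph has at least three vertices.

\begin{proposition}\label{prop:certificate}
Every connected graph $G$ has a certificate $C$. If $G$ is $2$-connected and
not complete, then $C$ can be chosen with $\Phi_G(C)<q(G)$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $K_1$ take $C=(1)$, and for $K_2$ take
$C_{12}=-1$. Let $n\ge3$.

\medskip
\noindent\emph{Case 1: $G$ has a cut vertex $v$.}
Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are smaller connected graphs
sharing only $v$. Represent certificates for $G_1$ and $G_2$ by unit vectors.
Place the two systems in one space so that $v$ receives the same vector $x_v$
in both, and so that the components orthogonal to $x_v$ of the two systems
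lie in mutually orthogonal subspaces. The resulting Gram matrix $C$ extends
both certificates, and
\[
  C_{ab}=C_{av}C_{vb}\qquad(a\in V(G_1),\ b\in V(G_2)).
\]
Conditions (C1) and (C3) hold because $E(G_1)$ and $E(G_2)$ partition $E(G)$
and $q(G_1)+q(G_2)=q(G)$. Every bridge of $G_i$ is a bridge of $G$, so (C2)
holds for pairs within one $G_i$. For $a\in V(G_1)$ and $b\in V(G_2)$, the
equality $|C_{ab}|=1$ forces $|C_{av}|=|C_{vb}|=1$, and we concatenate the
two paths of bridges at $v$.

\medskip
\noindent\emph{Case 2: $G$ is $2$-connected.}
For each vertex $v$, take a certificate $C^v$ for the connected graph $G-v$
and extend it by a zero row and column. Set
\[
  C=\frac1{n-1}\sum_{v\in V(G)}C^v .
\]
This is a correlation matrix. For $a\ne b$, only the $n-2$ vertices
$v\notin\{a,b\}$ contribute to $C_{ab}$. Thus $|C_{ab}|\le(n-2)/(n-1)<1$, and
$C_{ab}<0$ on edges. This proves (C1) and (C2).

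For (C3), let $y_e=1/(1-C_e)$ for each edge $e$, so that
$\Phi:=\Phi_G(C)=2\sum_e y_e>0$. Below, $(v,e)$ runs over the pairs
consisting of a vertex $v$ and an edge $e$ of $G-v$; each edge occurs in
$n-2$ pairs. Since $q(G-v)=2m-2\deg v-n+2$, the induction hypothesis gives
\begin{equation}\label{eq:deleted}
  \sum_{(v,e)}\frac{2}{1-C^v_e}\le\sum_v q(G-v)=(n-2)(2m-n).
\end{equation}
By the definition of $C$,
\[
  (n-1)(1-C_e)=1+\sum_{v\notin e}(1-C^v_e).
\]
Multiply by $2y_e^2$ and sum over $e$. Applying Cauchy--Schwarz to each of
the two resulting sums, with \eqref{eq:deleted} for the second, we get
\[
  (n-1)\Phi
  =2\sum_e y_e^2+2\sum_{(v,e)}y_e^2(1-C^v_e)
  \ge\frac{\Phi^2}{2m}+\frac{\bigl((n-2)\Phi\bigr)^2}{(n-2)(2m-n)} .
\]
Therefore
\[
  \frac{n-1}{\Phi}
  \ge\frac1{2m}+\frac{n-2}{2m-n}
  =\frac{n-1}{q(G)}+\frac{n(n-1)-2m}{2m\,(2m-n)\,q(G)} .
\]
The last fraction is nonnegative, and it is positive unless $G$ is complete.
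Hence $\Phi\le q(G)$, with strict inequality when $G$ is not complete.
\end{proof}

\section{The cut-vertex obstruction}\label{sec:obstruction}

\begin{proposition}\label{prop:obstruction}
If $G$ is connected and $s=n-1$, then no cut vertex of $G$ lies on a cycle.
\end{proposition}

\begin{proof}
Let $C$ be a certificate for $G$, and suppose that a cut vertex $v$ lies on a
cycle. Let $U$ be the vertex set of the component of $G-v$ containing the
rest of that cycle, and let $W=V(G)\setminus(U\cup\{v\})$, which is nonempty.
Since $G[U]$ is connected and contains at least two neighbors of $v$, no edge
from $v$ to $U$ is a bridge. Every path from $U$ to $W$ uses such an edge, so
(C2) and Lemma~\ref{lem:equality}(c) give
\[
  X_{ab}=Y_{ab}=0\qquad(a\in U,\ b\in W).
\]
Choose neighbors $u\in U$ and $w\in W$ of $v$. Then $X_{uz}=0$ for $z\in W$
and $Y_{zw}=0$ for $z\in U$, so
\[
  0=(XY)_{uw}=\sum_z X_{uz}Y_{zw}=X_{uv}Y_{vw}.
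\]
This contradicts Lemma~\ref{lem:equality}(b).
\end{proof}

\section{Proof of the characterization}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A tree has a symmetric spectrum, so both of its square energies equal
$m=n-1$. The eigenvalues of $K_n$ are $n-1$ and $-1$, the latter with
multiplicity $n-1$. Hence $s^-(K_n)=n-1$, while $s^+(K_n)=(n-1)^2>n-1$ for
$n\ge3$.

It remains to show that if $s=n-1$ and $G$ is not a tree, then $G$ is
complete. Such a graph has a $2$-connected block $B$. Every vertex of $B$
lies on a cycle, so by Proposition~\ref{prop:obstruction} the block $B$
contains no cut vertex of $G$. Thus $G=B$. If $G$ were not complete,
Proposition~\ref{prop:certificate} would supply a certificate with
$\Phi_G(C)<q(G)$, contrary to Lemma~\ref{lem:equality}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
Proposition~\ref{prop:certificate} and Lemma~\ref{lem:equality} give
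\eqref{eq:EFGW}, and Theorem~\ref{thm:main} lists the cases of equality.
\end{proof}

\begin{remark}
The argument also answers the question in \cite[Section~6]{HuHan} on equality
for a connected signed graph $\Sigma=(G,\sigma)$. Let $X$ and $Y$ be the
negative and positive parts of the signed adjacency matrix, and replace
$\eps$ by $-\sigma(ab)$ on the edge $ab$. Exactly as above, $s^+(\Sigma)=n-1$
forces $G$ to be a tree or a complete graph.

If $G=K_n$ with $n\ge3$, use the certificate whose off-diagonal entries all
equal $-1/(n-1)$, and put $\alpha=(n-1)/n$. The vanishing of the terms in
\eqref{eq:sos} gives $X_{ab}=-\alpha\sigma(ab)$ for $a\ne b$ and
$\sum_aX_{aa}^2=n\alpha^2$. Since
$X_{aa}^2+X_{bb}^2\ge2X_{aa}X_{bb}\ge2\alpha^2$ for all $a\ne b$, summing
over pairs shows that every diagonal entry is $\alpha$. So $X/\alpha$ is a
correlation matrix with entries $\pm1$, and hence equals
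$\theta\theta^{\top}$ for some $\theta\in\{\pm1\}^n$. Thus
$\sigma(ab)=-\theta_a\theta_b$, that is, $\Sigma$ is antibalanced.

Conversely, signed trees and antibalanced complete graphs have the spectra of
trees and of $-A(K_n)$, so they satisfy $s^+(\Sigma)=n-1$. Negating all signs
shows that $s^+(\Sigma)=2m-n+1$ precisely for signed trees and balanced
complete graphs.
\end{remark}

\end{document}
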